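\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcounter{theorems}
\newtheorem{prop}[theorems]{Proposition}
\newtheorem{thm}[theorems]{Theorem}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{definition}
\newtheorem{defin}[theorems]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorems]{Remark}

\def\e{\varepsilon}
\def\RR{\mathbb R}
\def\St{\mathcal S}
\def\G{\mathcal G}
\def\U{\mathcal U}
\def\va{\mathbf a}
\def\vc{\mathbf c}
\def\vp{\mathbf p}
\def\vq{\mathbf q}

\begin{document}

\title{Sparkling connections and structural stability\\ of asymptotic lines on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the immersions of a closed oriented surface into $\RR^3$ whose net of asymptotic lines satisfies the stability conditions of Garcia, Gutierrez, and Sotomayor are dense in the $C^\infty$ topology. Their density was an open problem even in the $C^1$ topology. An asymptotic line changes its family at the parabolic curve, so the two families form a single flow on a surface that may have handles, and this flow may have recurrent orbits. We construct local deformations of the immersion that shift the transition maps of both families at once, in prescribed directions. Such a deformation turns recurrence into sparkling separatrix connections, and unfolding the loops formed by these connections leads to a Morse--Smale flow.
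\end{abstract}

\section{Introduction}

Consider a smooth immersion $\alpha$ of a closed oriented surface $M$ into $\RR^3$, and let $H\subset M$ be the region of negative Gaussian curvature. Two asymptotic lines pass through every point of $H$. A line that reaches the boundary of $H$, the \emph{parabolic curve}, typically has a cusp there and continues as a line of the other family. Thus the two families make up one dynamical system, a kind of billiard. It is described by a vector field $v_\alpha$ on a closed oriented surface $N_\alpha$ that covers $H$ with four sheets and is folded over the parabolic curve; the construction is recalled in Section~\ref{sec:prelim}.

The surface $N_\alpha$ may have handles even if $M$ is a sphere. Take, for example, a dumbbell of revolution with profile $r=f(z)$, whose neck $\{f''>0\}$ is bounded by two parallels of simple inflection points. A line that crosses the neck and comes back turns about the axis by the angle $2\int\sqrt{f''/f}\,dz$. If this angle is incommensurable with $\pi$, every asymptotic line in the neck is dense in it. The following conditions exclude such behavior, along with the other sources of instability.

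\begin{defin}\label{def:S}
A $C^\infty$ immersion $\alpha\colon M\to\RR^3$ belongs to the class $\St(M)$ if the following holds.
\begin{enumerate}
\item Zero is a regular value of the Gaussian curvature, and all zeros of $v_\alpha$ are hyperbolic with distinct eigenvalues.
\item All closed orbits of $v_\alpha$ are hyperbolic.
\item There are no \emph{connections}, that is, orbits that are separatrices at both ends. Here we count both the separatrices of saddles and the strong separatrices of nodes.
\item The forward and the backward limit set of every orbit is a zero or a closed orbit.
\end{enumerate}
\end{defin}

R.~Garcia, C.~Gutierrez, and J.~Sotomayor~\cite{GGS} proved that such immersions are \emph{structurally stable}: if $\alpha'$ is $C^5$-close to $\alpha\in\St(M)$, there is a homeomorphism between the closures of the negatively curved regions that respects the parabolic curves and the nets of asymptotic lines. It is natural to ask whether every surface can be approximated by surfaces of this class. For vector fields on orientable surfaces the corresponding statement is Peixoto's theorem~\cite{P}. A.~Davydov~\cite{D} proved an analogue for the folded nets of control systems, where each family can be turned at will. For lines of curvature, which do not fold, Gutierrez and Sotomayor~\cite{GuS} obtained density in the $C^2$ topology. For asymptotic lines, parabolic points and closed lines were studied in~\cite{GS97,GGS}, while density is listed as an open problem in~\cite[\S8]{GS04}, even for the $C^1$ topology. We know of no later progress on it.

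\begin{mytheorem}\label{thm:dense}
For every closed oriented surface $M$, the class $\St(M)$ is open and dense in the space of smooth immersions $M\to\RR^3$ with the $C^\infty$ topology.
\end{mytheorem}

Together with~\cite{GGS}, this shows that structurally stable immersions are dense among $C^r$ immersions for every $r\ge5$, and that they can be chosen real analytic. The stability theorem of~\cite{GGS} is not used in the proof of Theorem~\ref{thm:dense}.

The mechanism we use resembles the one behind the sparkling saddle loops of I.~Shilin~\cite{S}. There, a drift added to the vector field in a thin strip makes the return map monotonic in the parameter. A separatrix is then forced to sweep across the incoming ones, so that connections appear again and again, with structurally stable fields in the gaps between them. We use such sparkling connections to remove recurrence. The induction that leads from connections to a Morse--Smale field follows Peixoto~\cite{P}, see also~\cite[Ch.~4]{PM}.

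The difficulty is to produce the drift, since we may only change the immersion. In a graph $z=f(\xi,\eta)$, adding $u$ to $f$ turns an asymptotic direction by an angle proportional to the second derivative of $u$ in this direction, and for a compactly supported $u$ this derivative has no reason to keep its sign. Moreover, the same function acts on the second family. A recurrent line may cross the support of $u$ in all four ways, and then a shift gained in one family can be lost in the other. So we have to control both families simultaneously.

Call a \emph{box} a square $[-r,r]^2\subset H$ in coordinates $(x,y)$ whose coordinate lines are asymptotic. Under a small deformation $\alpha+\e V$, with $V\colon M\to\RR^3$ supported inside the box, the horizontal lines are replaced by curves that define a transition map $h^1_\e$ from the side $x=-r$ to the side $x=r$. The vertical lines similarly give a map $h^2_\e$ from $y=-r$ to $y=r$.

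\begin{defin}\label{def:drift}
The deformation $\alpha+\e V$ is a \emph{drift} with signs $\sigma_1,\sigma_2\in\{\pm1\}$ if, for some constant $L$ and some smooth function $\rho\ge0$ equal to $1$ near zero,
\begin{equation}\label{eq:drift}
|h^i_\e(t)-t-\sigma_i\e\rho(t)|\le L\e^2\rho(t),\qquad i=1,2,
\end{equation}
for all $t\in[-r,r]$ and all small $\e$. A point of $H$ is \emph{pliable} if it is the center of arbitrarily small boxes that support drifts with any signs.
\end{defin}

\begin{mytheorem}\label{thm:drift}
Let $\Pi\subset M$ be compact, possibly empty. Every smooth immersion can be $C^\infty$-approximated by immersions that have the same infinite jet along $\Pi$ and the following property: there is an open set of pliable points whose complement in $H\setminus\Pi$ is contained in a countable union of smooth curves.
\end{mytheorem}

To prove Theorem~\ref{thm:drift}, we express the first variations of both transition maps through the two classical projective invariants of the surface. Prescribing these variations amounts to a Fredholm system of integral equations, which is solvable when a certain determinant does not vanish. We then check that the determinant is generically nonzero and that the higher-order terms cannot reverse the drift near the edge of its support.

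Some genericity is needed in Theorem~\ref{thm:drift}. The two variations are linearly related on the projectively deformable surfaces known as $R$-surfaces; see Remark~\ref{rem:R}.

\section{Asymptotic lines and flows on surfaces}\label{sec:prelim}

All objects are $C^\infty$-smooth, and ``small'' refers to the $C^\infty$ topology. Fix an auxiliary Riemannian metric on $M$. Let $\pi\colon SM\to M$ be the unit circle bundle, with its standard volume form $\mathrm{vol}$ and contact form $\theta$; the kernel of $\theta$ at $e\in SM$ consists of the vectors that project to multiples of $e$. Let $Q(e)$ be the value of the second fundamental form of $\alpha$ on $e$. If zero is a regular value of the curvature, it is a regular value of $Q$. We then set
$$N=N_\alpha=\{Q=0\}$$
and orient $N$ as the boundary of $\{Q\ge0\}$. The equation $i_v\mathrm{vol}=\theta\wedge dQ$ defines a vector field $v=v_\alpha$ tangent to $N$, whose orbits project to the asymptotic lines. Its zeros lie over the parabolic curve, and the other orbits cross the preimage of this curve transversally. For nearby immersions we identify the surfaces $N_\alpha$ by diffeomorphisms close to the identity. The field then depends continuously on $\alpha$, and smoothly on the parameter in smooth families.

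The involution $\iota(e)=-e$ has no fixed points, preserves the orientation of $N$, and takes $v$ to $-v$. In particular, no nonstationary orbit is $\iota$-invariant. Over a box there are four \emph{sheets} of $N$, two for each family. The two sheets of one family are interchanged by $\iota$: they induce the same orientation on the box and are traversed in opposite directions. Hence \emph{a deformation that shifts the orbits to their left on one of these sheets shifts them to their left on the other one as well}. A deformation supported in a box changes neither $N$ nor $v$ away from the four sheets.

Let $\G$ be the set of immersions that satisfy condition~1 of Definition~\ref{def:S} and have no line with six-point contact. It is well known that $\G$ is open and dense~\cite{BGM,Pl,GGS}.\footnote{At a zero of $v$ the surface has the projective normal form $z=\eta^2/2-\xi^2\eta+\kappa\xi^4/2+\dots$. Up to a factor, the linearization of $v$ has trace $2$ and determinant $24(\kappa-1)$, so only $\kappa=1$ and $\kappa=25/24$ are excluded. Six-point contact imposes four independent conditions on a point of the three-dimensional manifold $SM$.} A surface from $\G$ contains no straight segments.

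An orbit is \emph{recurrent} if it is neither stationary nor closed and lies in one of its own limit sets. Separatrices are called \emph{incoming} or \emph{outgoing} according to whether they tend to their zero in positive or negative time. Until Section~\ref{sec:end}, only separatrices of saddles are considered. The orbits that run just to the left of an incoming separatrix leave the saddle along an outgoing one, its \emph{left continuation}. A \emph{left contour} is a closed orbit or a cyclic sequence of distinct saddle connections, each the left continuation of the preceding one. It has a return map on its left side. Right contours are defined in the same way.

A \emph{trap} is a compact transverse segment that some return map takes into its own interior. A separatrix is \emph{captured} if it is outgoing and either tends to a sink or meets the interior of a trap. Its forward limit set is then a sink or a closed orbit. A component of $N$ without zeros is a torus; we call it \emph{locked} if it or its $\iota$-image contains a trap. A locked torus has a non-contractible closed orbit and therefore no recurrent ones. Being captured and being locked are open conditions on $\alpha$.

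\section{Proof of Theorem~\ref{thm:dense}}

\subsection{Theorems of Peixoto and Cherry}

We collect the classical facts that we need; see~\cite{P}, \cite[Ch.~4]{PM}, and~\cite{ABZ}.

\begin{thm}\label{thm:classical}
Let $v$ be a smooth vector field with hyperbolic zeros on a closed oriented surface.
\begin{enumerate}
\item The closure of a recurrent orbit contains an orbit recurrent in both directions. Every recurrent orbit meets a closed transversal.
\item Let $C$ be a closed transversal with first return map $P$. Let $E^+$ (resp.\ $E^-$) be the finite set of points of $C$ whose forward (resp.\ backward) semi-orbit tends to a saddle without meeting $C$ again. The domain of $P^{\pm1}$ is open, and its boundary lies in $E^\pm$.
\item If there are no recurrent orbits, then every orbit is closed, tends to a zero, or spirals onto a contour.
\item If there are no recurrent orbits and no saddle connections, and all closed orbits are hyperbolic, then $v$ is Morse--Smale. Morse--Smale fields form a $C^1$-open set.
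\end{enumerate}
\end{thm}

The next statement is also due to Peixoto. We recall the short proof.

\begin{prop}\label{prop:accum}
Let $x$ be a point of a closed transversal $C$ whose orbit is recurrent in both directions. If the component of the surface that contains $x$ has a zero, then both incoming and outgoing separatrices meet $C$ arbitrarily close to $x$.
\end{prop}

\begin{proof}
Let $D=\bigcup_{n\ge0}P^{-n}(E^+)$. If $D$ is empty, $P$ is a homeomorphism of $C$. The orbits through $C$ then sweep out an open and closed set without zeros, contrary to the assumption.

Suppose that $x\notin\overline D$, and let $I$ be the arc of $C\setminus\overline D$ that contains $x$. All iterates of $P$ are defined on $I$, and each arc $P^n(I)$ avoids $D$, so it is contained in $I$ or disjoint from it. Take the least $n>0$ with $P^n(x)\in I$. The returns of $x$ to $I$ form an orbit of the increasing map $P^n\colon I\to I$. This sequence is monotonic, which contradicts recurrence. For outgoing separatrices, reverse the time.
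\end{proof}

\subsection{Pushing a single line}

To deal with closed orbits and connections, a much weaker tool than a drift is enough. We prove the following proposition in Section~\ref{sec:variation}.

\begin{prop}\label{prop:push}
Let $\alpha\in\G$, let $\Theta$ be an $\iota$-invariant finite union of closed orbits and connections, and let $\ell$ be an orbit in $\Theta$. Every point of an open dense subset of $\pi(\ell)\cap H$ is the center of an arbitrarily small box $B$ with the following properties.
\begin{enumerate}
\item The set $\pi^{-1}(B)$ meets $\Theta$ only along one arc of $\ell$ and the $\iota$-image of this arc.
\item There is a deformation $\alpha+\e V$ supported inside $B$ that displaces the orbits near these two arcs to the left, with positive speed at $\e=0$.
\end{enumerate}
\end{prop}

We call this deformation a \emph{push} of $\ell$. Unless stated otherwise, $\e$ is small and positive.

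\subsection{Unfolding contours}

\begin{prop}\label{prop:trap}
Let $\alpha\in\G$ and let $\Gamma$ be a contour. Each of the following can be achieved by an arbitrarily small perturbation of $\alpha$.
\begin{enumerate}
\item If an outgoing separatrix spirals onto $\Gamma$, it becomes captured.
\item If $\Gamma$ consists of connections, one of the separatrices that form $\Gamma$ or $\iota\Gamma$ becomes captured.
\item If $\Gamma$ is a closed orbit, a trap appears in the component of $\Gamma$ or $\iota\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat left contours; for right ones, change the sign of $\e$. Take a short transversal to $\Gamma$ inside one sheet, with a coordinate $y$ that vanishes on $\Gamma$ and increases to the left. Let $P$ be the return map along $\Gamma$, defined for small $y>0$.

Suppose first that $P(y_1)<y_1$ for some $y_1$. Push an orbit $\ell$ of $\Gamma$, taking $\Theta=\Gamma\cup\iota\Gamma$ and a box that misses the projection of the transversal. For small $\delta>0$, the orbits that start in $(0,\delta]$ meet the preimage of the box during one turn only near the arcs of $\ell$ and $\iota\ell$. So on $(0,\delta]$ the new return map $P_\e$ is a composition of unperturbed one-sided transition maps and one or two shifts to the left, each by at least $\mathrm{const}\cdot\e$. In particular, it is defined there and bounded away from zero. On the compact segment $[\delta,y_1]$ it is defined and close to $P$. Thus $P_\e$ takes $(0,y_1]$ into a compact subset of $(0,y_1)$, and every point of $(0,y_1)$ is interior to a trap.

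If a separatrix spirals onto $\Gamma$, let $y_1$ be one of its intersections with the transversal. The next intersection lies in $(0,y_1)$ and stays there for small $\e$. This proves the first claim. If $\ell$ is a connection, the outgoing separatrix that formed it leaves the box on the left of $\Gamma$ and follows $\Gamma$ to a point of $(0,y_1)$. So the other two claims hold in this case too.

If $P(y_1)>y_1$ for some $y_1$, apply the same argument to the right contour $\iota\Gamma$, whose return map is conjugate to $P^{-1}$. Finally, if $P$ is the identity, choose $y_1$ so that the closed orbit through it differs from $\iota\Gamma$, and push this orbit in a box disjoint from $\pi(\Gamma)$. The contour $\Gamma$ survives, its return map is still defined on $(0,y_1]$, and it no longer fixes $y_1$. We are back in one of the previous cases.
\end{proof}

\subsection{Sparkling connections}

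This is the only step where drifts are used.

\begin{prop}\label{prop:spark}
Let $\alpha\in\G$, and let $\Pi$ be the projection of the closure of the union of its saddle connections. Assume that $\alpha$ has the property stated in Theorem~\ref{thm:drift} for this $\Pi$, and that a component $N_0$ of $N$ contains a recurrent orbit. Then there is a drift supported away from $\Pi$ such that, for some arbitrarily small values of $\e$, the immersion $\alpha+\e V$ has
\begin{enumerate}
\item a closed orbit in $N_0$, if $N_0$ contains no zeros;
\item a new saddle connection, if $N_0$ contains a zero.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The box.} Take an orbit $\ell\subset N_0$ recurrent in both directions and a closed transversal $C$ that meets it. Let $Z$ be the union of $\Pi$, $\pi(C)$, and the projections of the closures of the semi-orbits that join the points of $E^\pm$ to the saddles. This is a compact set of finite length.

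Near a point of $\ell$ that lies over $H$, the closure of $\ell$ contains uncountably many disjoint arcs of orbits, since its trace on a transversal is a perfect set. Their projections cannot all lie in a set of $\sigma$-finite length. Therefore $\pi(\overline\ell)$ meets an open set of pliable points disjoint from $Z$, and so does $\pi(\ell)$. Let $p\in\ell$ project to this open set. Take a box $B$ centered at $\pi(p)$ and disjoint from $Z$, and a drift in $B$ whose signs make it shift the orbits to the left on all four sheets when $\e>0$. Let $x$ be the last point of $\ell\cap C$ before $p$.

\emph{A monotonic model.} Inside the box the perturbed lines may oscillate. As in~\cite{S}, we interpolate the transition maps to get a more convenient picture. On each sheet let $s$ be the coordinate along the orbits, let $t$ be the other coordinate, and replace the orbits by the curves
$$s\mapsto\bigl(s,\ t+\tau(s)(h^i_\e(t)-t)\bigr),$$
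where $\tau$ is non-decreasing and equals $0$ near $-r$ and $1$ near $r$. We obtain vector fields $w_\e$ on $N$ that depend continuously on $\e$, coincide with $v$ outside the sheets, and have the same transition maps as the field of $\alpha+\e V$. It suffices to find the required orbit for $w_\e$. Fix an arbitrarily small $\e_0>0$ with $L\e_0<1/2$. By~\eqref{eq:drift}, for $0\le\e\le\e_0$ \emph{any local first integral of $v$ that increases to the left is non-decreasing along the orbits of $w_\e$}. For $-\e_0\le\e\le0$ it is non-increasing.

\emph{The case without zeros.} Here $P$ is a homeomorphism of $C$. For small $\e$ the return map of $w_\e$ is $P\circ g_\e$, where $g_\e$ is a homeomorphism of $C$ close to the identity. Lift these maps to $\RR$, with the coordinate increasing to the left. Then $g_\e\ge\mathrm{id}$ for $\e\ge0$ and $g_\e\le\mathrm{id}$ for $\e\le0$. Also $g_{-\e_0}(x)<x<g_{\e_0}(x)$, because the orbit of $x$ passes through $p$ before it returns to $C$. By recurrence there are integers $n>0$ and $m$ with
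$$g_{-\e_0}(P^n(x))<x+m<g_{\e_0}(P^n(x)).$$
Monotonicity gives $(g_{-\e_0}\circ P)^n(x)<x+m<(g_{\e_0}\circ P)^n(x)$. For some intermediate $\e$ we have equality, and $w_\e$ has a closed orbit.

\emph{The case with zeros.} Take an arc $J\subset C$ around $x$ that misses $E^+$ and the saddle connections. Make it so short that the orbits from $J$, before returning to $C$, cross the sheet of $p$ within a band of width less than $\e_0/2$ on which $\rho=1$. By Proposition~\ref{prop:accum}, the arc $J$ contains points
$$y=P^m(a),\quad a\in E^-,\qquad z=P^{-n}(b),\quad b\in E^+.$$
Necessarily $y\ne z$ and $n\ge1$. Choose such a pair with the least $m+n$. Then $P^{-m}$ is defined on the whole subarc $[y,z]$ of $J$. Otherwise this subarc would contain a boundary point of its domain, that is, a point of $P^{m'}(E^-)$ with $m'<m$, contrary to minimality. In the same way, $P^n$ is defined on $[y,z]$. We assume that $z$ lies to the left of $y$; in the opposite case, use negative~$\e$.

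Let $I$ be a slightly larger closed arc, and immerse the rectangle $R=[0,1]\times I$ into $N$ so that $[0,1]\times\{t\}$ goes to the arc of the $v$-orbit from $P^{-m}(t)$ to $P^n(t)$. The pullback of $w_\e$ to $R$ has no zeros and is horizontal near the vertical sides, and the height $t$ does not decrease along its orbits. By the Poincar\'e--Bendixson theorem, the orbit of $(0,y)$ leaves $R$. Let $T$ be the set of $\e\in[0,\e_0]$ for which it leaves through the side $\{1\}\times I$ at a height less than $z$.

The set $T$ is open in $[0,\e_0]$ and contains zero. It does not contain $\e_0$. Indeed, such an orbit would stay between the heights $y$ and $z$, so it would enter and leave the sheet of $p$ within a band of width less than $\e_0/2$, whereas the drift displaces it by more than $\e_0/2$. Let $\e_*$ be the least point of $[0,\e_0]\setminus T$. By continuity, for $\e=\e_*$ the orbit stays at heights at most $z$ until it leaves $R$. Hence it leaves exactly through $(1,z)$.

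Thus an orbit of $w_{\e_*}$ joins $a$ to $b$. The semi-orbits before $a$ and after $b$ avoid the sheets over $B$, so this orbit is a saddle connection. It meets these sheets, and the old connections do not; therefore it is new.
\end{proof}

\subsection{Capturing all separatrices}

\begin{prop}\label{prop:capture}
For an open dense set of $\alpha\in\G$, all outgoing separatrices are captured and all components without zeros are locked. For such $\alpha$ there are no saddle connections and no recurrent orbits.
\end{prop}

\begin{proof}
Openness is clear. Let $\U\subset\G$ be a small nonempty open set. The number of captured separatrices plus the number of locked components is bounded and lower semicontinuous on $\U$. Shrinking $\U$, we may assume that it is constant. Then
\begin{equation}\label{eq:max}
\text{no small perturbation in $\U$ captures a new separatrix or locks a new component.}
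\end{equation}
Choose $\alpha\in\U$ with the largest number of saddle connections, and apply Theorem~\ref{thm:drift} with $\Pi$ equal to the projection of their closure. Since the jets along $\Pi$ are preserved, so are the connections, and by maximality no others appear. We may thus assume that Proposition~\ref{prop:spark} applies to~$\alpha$.

A component without zeros contains a closed or a recurrent orbit. If it were not locked, Propositions~\ref{prop:spark} and~\ref{prop:trap} would allow us to lock it, contrary to~\eqref{eq:max}. The other components contain no recurrent orbits either, since Proposition~\ref{prop:spark} would increase the number of connections. By Theorem~\ref{thm:classical}, an outgoing separatrix that is not captured either spirals onto a contour or is a saddle connection. The first possibility is excluded by Proposition~\ref{prop:trap} and~\eqref{eq:max}.

Suppose that there is a saddle connection $\ell$. If its left continuation is captured, push $\ell$. The perturbed separatrix passes the saddle on the left, follows the continuation, and is captured as well, which contradicts~\eqref{eq:max}. So the left continuation of every connection is a connection. Continuation is injective, hence it permutes the finite set of connections, and its cycles are left contours. Proposition~\ref{prop:trap} again contradicts~\eqref{eq:max}. Therefore all outgoing separatrices of $\alpha$ are captured, and density is proved.

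For the last claim, note that a captured separatrix is not a saddle connection and cannot accumulate on a recurrent orbit. It remains to use Proposition~\ref{prop:accum} and the fact that locked tori have no recurrent orbits.
\end{proof}

\subsection{Closed lines and separatrices of nodes}\label{sec:end}

Fix $T>0$. The immersions of $\G$ for which all closed orbits of period at most $T$ are hyperbolic form an open set. We check that it is dense by the usual Kupka--Smale argument, cf.~\cite[Ch.~3]{PM} and~\cite{GS97}.

Let $\Gamma$ be such a closed orbit of $\alpha\in\G$, and let $\alpha+\e V$ be a push of $\Gamma$. Take a compact transversal $J$ through $\Gamma$ so short that the orbits from $J$ stay in an annulus around $\Gamma$ for time $T$, and the derivative of the return map in $\e$ is positive on $J$. The same is true for the families $\alpha'+\e V$ with $\alpha'$ near $\alpha$. By Sard's theorem, for almost every small $\e$ all fixed points of the return map in $J$ are hyperbolic. So this property is open and dense near $\alpha$. The closed orbits of period at most $T$ fill a compact set, and those of nearby fields lie near this set. Hence finitely many such transversals suffice, and density follows.

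By the Baire theorem, Proposition~\ref{prop:capture}, and Theorem~\ref{thm:classical}, the field $v_\alpha$ is Morse--Smale for an open dense set of $\alpha\in\G$. Conditions 1, 2, and 4 of Definition~\ref{def:S} hold on this set, and only connections that involve nodes may remain.

We now count strong separatrices of nodes among the separatrices. For a Morse--Smale field, an outgoing separatrix that is not a connection tends to an attracting cycle, or tends to a sink without being its strong separatrix. This persists under perturbation. If there is a connection, then it or its $\iota$-image ends at a sink node. Push this connection. The outgoing separatrix still tends to the same sink, but it is no longer its strong separatrix. So the number of outgoing separatrices that are not connections increases, and after finitely many steps condition~3 holds.

This proves that $\St(M)$ is dense. The field of any $\alpha\in\St(M)$ is Morse--Smale by Theorem~\ref{thm:classical}, so the persistence just noted shows that $\St(M)$ is open. Theorem~\ref{thm:dense} is proved modulo Proposition~\ref{prop:push} and Theorem~\ref{thm:drift}.

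\section{Proof of Theorem~\ref{thm:drift}}

\subsection{Variation of the transition maps}\label{sec:variation}

In a box the vectors $\alpha_{xx}$ and $\alpha_{yy}$ are tangent to the surface:
\begin{equation}\label{eq:gauss}
\alpha_{xx}=\lambda\alpha_x+\beta\alpha_y,\qquad \alpha_{yy}=\gamma\alpha_x+\mu\alpha_y.
\end{equation}
The coefficients $\beta$ and $\gamma$ are the classical invariants of Wilczynski and Fubini, see~\cite{F}. The vector $\alpha_{xy}$ is transverse to the surface. We consider deformations with $V=U\alpha_{xy}$, where $U$ is a function supported inside the box.

\begin{prop}\label{prop:var}
The derivatives $\varphi_i=\partial_\e h^i_\e|_{\e=0}$ are
\begin{equation}\label{eq:var}
\varphi_1(y)=\frac12\int(\beta U_y-\beta_yU)\,dx,\qquad
\varphi_2(x)=\frac12\int(\gamma U_x-\gamma_xU)\,dy.
\end{equation}
\end{prop}

\begin{proof}
The asymptotic lines satisfy
$$A_{11}dx^2+2A_{12}\,dx\,dy+A_{22}dy^2=0,$$
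where $A_{11}$, $A_{12}$, $A_{22}$ are the determinants of $\alpha_x,\alpha_y$ with $\alpha_{xx}$, $\alpha_{xy}$, $\alpha_{yy}$, respectively. At $\e=0$ we have $A_{11}=A_{22}=0$. Write $[W]$ for the $\alpha_{xy}$-component of a vector $W$ in the frame $\alpha_x,\alpha_y,\alpha_{xy}$. Differentiating the determinant and using~\eqref{eq:gauss}, we get
$$\partial_\e A_{11}/A_{12}=[V_{xx}]-\lambda[V_x]-\beta[V_y].$$
It also follows from~\eqref{eq:gauss} that
$$\alpha_{xxy}=(\lambda_y+\beta\gamma)\alpha_x+(\beta_y+\beta\mu)\alpha_y+\lambda\alpha_{xy},\qquad [\alpha_{xyy}]=\mu.$$
Hence $[V_x]=U_x+\lambda U$, $[V_y]=U_y+\mu U$, and
$$[V_{xx}]=(U_x+\lambda U)_x+\lambda(U_x+\lambda U)+(\beta_y+\beta\mu)U.$$
The slope of the first family is therefore $\e k+O(\e^2)$, where
\begin{equation}\label{eq:slope}
k=-\frac{\partial_\e A_{11}}{2A_{12}}=\frac12\bigl(\beta U_y-\beta_yU-(U_x+\lambda U)_x\bigr).
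\end{equation}
Integration in $x$ gives the first formula. The second is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
Over a compact part of $H$ the set $\Theta$ consists of finitely many arcs. The projections of arcs of different families are transverse. Those of the same family can meet only if the arcs lie on the same orbit and the same sheet, or are related by $\iota$. Thus the first property holds for small boxes centered at all points of $\pi(\ell)\cap H$ except a discrete set.

Let the arc of $\ell$ project to $\{y=0\}$. The function $\beta$ cannot vanish on a subarc, because by~\eqref{eq:gauss} this subarc would be a straight segment. If $\beta(0,0)\ne0$, take $U=\pm y\beta\psi$, where $\psi\ge0$ is a bump function positive at the origin. Then $\varphi_1(0)=\pm\frac12\int\beta^2\psi\,dx\ne0$, and we choose the sign that gives a displacement to the left.
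\end{proof}

\begin{rem}\label{rem:R}
By~\eqref{eq:var}, $\int\varphi_1\,dy=-\iint\beta_yU$ and $\int\varphi_2\,dx=-\iint\gamma_xU$. If $\beta_y=\pm\gamma_x$, the two mean displacements are tied to each other, and their signs cannot be prescribed independently. This is the equation of $R$-surfaces, which appear in Cartan's classification of projectively deformable surfaces~\cite{C,F}.
\end{rem}

\subsection{The main proposition}

Put $\vp=(\beta,\beta_y)$ and $\vq=(\gamma,\gamma_x)$. What we need is the absence of relations $\va(y)\cdot\vp+\vc(x)\cdot\vq=0$ with $\RR^2$-valued coefficients. To express this in terms of a finite jet, consider at a given point the equations
\begin{equation}\label{eq:system}
\partial_x^i\partial_y^j\bigl(\va(y)\cdot\vp+\vc(x)\cdot\vq\bigr)=0,\qquad 0\le i\le2,\quad 0\le j\le5.
\end{equation}
These are 18 linear equations in 18 unknowns: the derivatives of $\va$ of orders $0,\dots,5$ and those of $\vc$ of orders $0,1,2$. Denote the determinant of this system by $\Delta$.

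\begin{prop}\label{prop:main}
A point where $\Delta\ne0$ is pliable.
\end{prop}

We postpone the proof until Section~\ref{sec:mainproof} and first deduce Theorem~\ref{thm:drift}.

\subsection{The determinant is generically nonzero}

Place the origin at the given point. Then~\eqref{eq:system} says that $\va\cdot\vp+\vc\cdot\vq$ vanishes modulo the ideal $(x^3,y^6)$. A change of asymptotic coordinates $(x,y)\mapsto(X(x),Y(y))$ replaces $\beta,\gamma$ by $\beta Y'/X'^2$, $\gamma X'/Y'^2$ and preserves this ideal. After multiplication by $X'^2Y'^2$, the new system becomes the old one, up to an invertible change of the unknowns. So the condition $\Delta\ne0$ depends only on the ordering of the two families. It is also invariant under affine maps of $\RR^3$, which do not change~\eqref{eq:gauss}.

Let us find one surface with $\Delta\ne0$. Consider the graph $z=\xi\eta+t\,g(\xi,\eta)$, where
$$g(\xi,\eta)=\sum_{n\ge0}\frac{\xi^{n+3}\eta^n}{(n+3)!}+\frac{\eta^3}{6}+\frac{\xi\eta^6}{120}.$$
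Choose asymptotic coordinates that depend smoothly on $t$ and coincide with $(\xi,\eta)$ at $t=0$. The lines of the first family have slope $-tg_{\xi\xi}/2+O(t^2)$. Projecting~\eqref{eq:gauss} to the $(\xi,\eta)$-plane, we find
$$\beta=-\tfrac t2\,g_{xxx}(x,y)+O(t^2),\qquad\text{and likewise}\qquad \gamma=-\tfrac t2\,g_{yyy}(x,y)+O(t^2),$$
with remainders smooth in all variables. The matrix of~\eqref{eq:system} is linear in $(\beta,\gamma)$. Hence it suffices to show that the system has only the zero solution at the origin for
$$\beta=g_{xxx}=e^{xy},\qquad \gamma=g_{yyy}=1+xy^3+O(x^6).$$
Write $\va=(a_1,a_2)$, $\vc=(c_1,c_2)$, and $d=xc_1+c_2$. The system reads
$$\bigl(a_1(y)+xa_2(y)\bigr)e^{xy}+c_1(x)+y^3d(x)\equiv0\mod(x^3,y^6).$$
Apply the operator $(\partial_x-y)^2$, which annihilates the first term, and set $x=0$:
$$c_1''(0)-2c_1'(0)y+c_1(0)y^2+d''(0)y^3-2d'(0)y^4+d(0)y^5\equiv0\mod y^6.$$
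Thus the 2-jets of $c_1$ and $d$ vanish, and so does that of $c_2$. It follows that $a_1\equiv a_2\equiv0$ modulo $y^6$. Therefore $\Delta\ne0$ at the origin for small $t\ne0$.

Now cover the set of negatively curved 2-jets of immersions by countably many balls, and order and orient the two asymptotic directions over each ball. Normalize $x$ and $y$ to be arc lengths along the two axes. The Taylor coefficients of $\beta$ and $\gamma$ are then found recursively from those of $\alpha$. So, for a sufficiently large $m$, the determinant $\Delta$ is a real analytic function on the connected manifold of $m$-jets lying over the ball. It is not identically zero, since every negatively curved 2-jet of a surface is affinely equivalent to that of $z=\xi\eta$, with either ordering of the families, and this is the 2-jet of our example. At each zero of such a function, some partial derivative (possibly of order zero) vanishes and has nonzero gradient. Hence the zeros of $\Delta$ lie in countably many smooth hypersurfaces of the jet space.

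The immersions that have a prescribed infinite jet along $\Pi$ form a Baire space. Thom's transversality theorem~\cite[Ch.~II]{GG} is proved by local perturbations, so it applies in this space over $M\setminus\Pi$. For a residual set of such immersions, the $m$-jet extension over $M\setminus\Pi$ is transverse to all our hypersurfaces. The points of $H\setminus\Pi$ where $\Delta$ vanishes for both orderings then lie in countably many smooth curves. The remaining points form an open set, and they are pliable by Proposition~\ref{prop:main}. This proves Theorem~\ref{thm:drift} modulo that proposition.

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:mainproof}

\subsubsection*{Idea of the proof}

By~\eqref{eq:var}, the two variations are determined by the integrals of $U\vp$ along the horizontal lines and of $U\vq$ along the vertical ones. We prescribe all these integrals and look for a weighted least-squares solution $U$. The weight is a product of fourth powers of bump functions. This makes $U$ compactly supported and, at the same time, keeps the nonlinear terms smaller than the linear ones up to the edge of the support.

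\subsubsection*{The integral equations}

Take any box $I\times I$, $I=[-r,r]$, on which $\Delta\ne0$. Let $\chi\colon I\to[0,1]$ be smooth, equal to $1$ near zero, and positive exactly on $(-r/2,r/2)$. Put $\rho=\chi^4$ and
\begin{equation}\label{eq:U}
U=\rho(x)\rho(y)\,W,\qquad W(x,y)=\va(y)\cdot\vp(x,y)+\vc(x)\cdot\vq(x,y).
\end{equation}
We look for $\va,\vc\colon I\to\RR^2$ such that, for all $y\in I$ and all $x\in I$ respectively,
\begin{equation}\label{eq:fred}
\int_I\rho(x)\,W\vp\,dx=(0,-\sigma_1),\qquad \int_I\rho(y)\,W\vq\,dy=(0,-\sigma_2).
\end{equation}
Regard $\vp$ and $\vq$ as columns. The left-hand sides are
$$G_1(y)\va(y)+\int_I\rho(x)\,\vp\vq^{T}\vc(x)\,dx,\qquad
G_2(x)\vc(x)+\int_I\rho(y)\,\vq\vp^{T}\va(y)\,dy,$$
where $G_1=\int\rho(x)\vp\vp^T dx$ and $G_2=\int\rho(y)\vq\vq^Tdy$.

The matrices $G_1$ and $G_2$ are invertible. Indeed, if $G_1(y_0)\va_0=0$, then $\va_0\cdot\vp(x,y_0)=0$ for $|x|<r/2$. The pair $\va=(y-y_0)^5\va_0$, $\vc=0$ then solves~\eqref{eq:system} at $(0,y_0)$, so $\va_0=0$. For $G_2$, use $\va=0$ and $\vc=(x-x_0)^2\vc_0$ in the same way.

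Thus, on the space of pairs of continuous functions, the operator in~\eqref{eq:fred} is the sum of an invertible operator and a compact one. Its kernels are smooth, so every continuous solution with a smooth right-hand side is smooth. By the Fredholm alternative, it remains to show that the homogeneous system has only the zero solution.

Let $(\va,\vc)$ solve the homogeneous system. Multiply the first equation by $\rho(y)\va(y)$ and the second by $\rho(x)\vc(x)$, integrate, and add. We get
$$\iint\rho(x)\rho(y)\,W^2\,dx\,dy=0.$$
So $W=0$ on the open square $(-r/2,r/2)^2$, and~\eqref{eq:system} holds at each of its points. Since $\Delta\ne0$, both $\va$ and $\vc$ vanish on $(-r/2,r/2)$. The integral terms then vanish, and the invertibility of $G_1$ and $G_2$ gives $\va=\vc=0$ on all of $I$.

Hence~\eqref{eq:fred} has a smooth solution. For the corresponding function~\eqref{eq:U} we have $\int\beta U\,dx=0$ and $\int\beta_yU\,dx=-\sigma_1\rho(y)$. By~\eqref{eq:var},
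$$\varphi_1(y)=\frac12\frac{d}{dy}\int\beta U\,dx-\int\beta_yU\,dx=\sigma_1\rho(y).$$
Similarly, $\varphi_2(x)=\sigma_2\rho(x)$.

\subsubsection*{Monotonicity up to the edge of the support}

It remains to estimate the remainder in~\eqref{eq:drift}. We do this for the first family; the second is symmetric. Below, $L_1$ denotes various constants independent of $\e$ and of the point.

By~\eqref{eq:U}, the function $U$ and its derivatives up to order two are bounded by $L_1\chi(y)^2$. The slope $\kappa_\e$ of the perturbed lines is a smooth function of the point and of the 2-jet of $\e U$, and it vanishes when this jet does. Formula~\eqref{eq:slope} contains only one differentiation in $y$. Therefore
$$|\kappa_\e-\e k|\le L_1\e^2\chi(y)^4,\qquad |k|+|k_y|\le L_1\chi(y)^2.$$
Let $y(x)$ solve $y'=\kappa_\e(x,y)$ with $y(-r)=t$. Then $|y'|\le L_1|\e|\chi(y)^2$. For small $\e$, Gronwall's inequality gives $\chi(y(x))\le2\chi(t)$, and hence $|y(x)-t|\le L_1|\e|\chi(t)^2$. The bound $\chi\le2\chi(t)$ also holds between $t$ and $y(x)$, since all these values are taken by the solution. It follows that
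$$|\kappa_\e(x,y(x))-\e k(x,t)|\le L_1\e^2\chi(t)^4.$$
Integrating in $x$ and using $\int k(x,t)\,dx=\varphi_1(t)=\sigma_1\rho(t)$, we obtain
$$|h^1_\e(t)-t-\sigma_1\e\rho(t)|\le L\e^2\rho(t).$$
So $\alpha+\e U\alpha_{xy}$ is a drift with the prescribed signs, and the box can be taken arbitrarily small. Proposition~\ref{prop:main} is proved, and with it Theorems~\ref{thm:drift} and~\ref{thm:dense}.

\begin{thebibliography}{GS04}

\bibitem[ABZ]{ABZ} S.~Aranson, G.~Belitsky, E.~Zhuzhoma, \emph{Introduction to the Qualitative Theory of Dynamical Systems on Surfaces}, Amer. Math. Soc., 1996.

\bibitem[BGM]{BGM} T.~Banchoff, T.~Gaffney, C.~McCrory, \emph{Cusps of Gauss Mappings}, Pitman, 1982.

\bibitem[C]{C} \'E.~Cartan, Sur la d\'eformation projective des surfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (1920), 259--356.

\bibitem[D]{D} A.~A.~Davydov, \emph{Qualitative Theory of Control Systems}, Amer. Math. Soc., 1994.

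\bibitem[F]{F} E.~V.~Ferapontov, Integrable systems in projective differential geometry, \emph{Kyushu J. Math.} 54 (2000), 183--215.

\bibitem[GGS]{GGS} R.~Garcia, C.~Gutierrez, J.~Sotomayor, Structural stability of asymptotic lines on surfaces immersed in $\RR^3$, \emph{Bull. Sci. Math.} 123 (1999), 599--622.

\bibitem[GS97]{GS97} R.~Garcia, J.~Sotomayor, Structural stability of parabolic points and periodic asymptotic lines, \emph{Mat. Contemp.} 12 (1997), 83--102.

\bibitem[GS04]{GS04} R.~Garcia, J.~Sotomayor, Lines of mean curvature on surfaces immersed in $\RR^3$, arXiv:math/0403500 (2004).

\bibitem[GG]{GG} M.~Golubitsky, V.~Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem[GuS]{GuS} C.~Gutierrez, J.~Sotomayor, An approximation theorem for immersions with stable configurations of lines of principal curvature, \emph{Lecture Notes in Math.} 1007, Springer, 1983, 332--368.

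\bibitem[PM]{PM} J.~Palis, W.~de~Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem[P]{P} M.~M.~Peixoto, Structural stability on two-dimensional manifolds, \emph{Topology} 1 (1962), 101--120.

\bibitem[Pl]{Pl} O.~A.~Platonova, Projections of smooth surfaces, \emph{J. Soviet Math.} 35 (1986), 2796--2808.

\bibitem[S]{S} I.~Shilin, Sparkling saddle loops of vector fields on surfaces, arXiv:1903.01933 (2019).

\end{thebibliography}

\end{document}
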